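\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mt}{\mu_{true}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{Network driven sampling without replacement;\\ a second critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Respondent-driven sampling (RDS) never enrolls a person twice, but much of its theory concerns a Markov process that does. For that process, Rohe found a critical threshold at $m=\lambda^{-2}$, where $m$ is the referral rate and $\lambda$ is the second eigenvalue of the social network. Beyond it, the standard estimator converges slowly, but it still converges.

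This paper studies sampling without replacement on general networks and finds a second threshold,
\[
m_*(\lambda)=\left(\frac{1+\sqrt{1-\lambda^2}}{1-\sqrt{1-\lambda^2}}\right)^{\sqrt{1-\lambda^2}}>\lambda^{-2}.
\]
Suppose that the degrees are comparable, and that both the degrees and the inverse sampling fraction exceed a power of $\log n$, where $n$ is the sample size. If $m<m_*(\lambda)$, then on every such network the two sampling schemes can be coupled to agree on almost all participants, and the Volz-Heckathorn estimator is consistent. The worst-case disagreement is a power of the degree, with an explicit exponent that starts to fall at Rohe's threshold and vanishes at $m_*(\lambda)$. For every $m>m_*(\lambda)$, the Markov approximation can fail completely.

This failure can cost consistency. There are regular graphs with large degrees, a vanishing sampling fraction and a uniform seed on which the sample proportion is inconsistent. The threshold for consistency is determined exactly for an infinite sequence of referral rates. For $m=2$ it lies between $\lambda=0.832$ and $\lambda=0.834$.
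\end{abstract}

\section*{Introduction}

Respondent-driven sampling (RDS) is used to estimate the prevalence of HIV and other conditions in populations that have no sampling frame \citep{heck}. A seed participant hands a few coupons to friends, who enroll and receive coupons of their own. Nobody may enroll twice. The standard estimator \citep{vh} is nevertheless derived from a Markov model, in which a participant refers a random friend whether or not that friend has been sampled already.

Rohe \citep{rohe} indexed this model by the referral tree and showed that the design effect grows with the sample size once the referral rate $m$ exceeds $\lambda_2^{-2}$. Later work supplied central limit theorems \citep{li} and estimators that improve on the slow rate \citep{roch,zhang}. All of these are theorems about sampling with replacement.

What they imply for the sample that is actually collected has been studied mostly by simulation. The usual view, recorded in \citep{lu}, is that replacement matters little when the sample is a small part of the population. Large sampling fractions cause bias \citep{gh}, and they have been analyzed under the configuration model \citep{gile} and the Stochastic Blockmodel \citep{vo}. The authors of \citep{gjs} point out that a sample can also deplete a network locally. The closest theorem is Theorem 4.1 of \citep{rohe}. It bounds the number of repeats in the Markov sample when $n=o(\sqrt N)$ and only boundedly many eigenvalues exceed $m^{-1/2}$, and the bound does not involve $\lambda_2$. That paper also gives simulations suggesting that its threshold persists without replacement. We know of no earlier theorem that compares the two schemes on a general network.

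This paper makes that comparison. A small sampling fraction is not enough to justify the Markov model, even when the degrees are large. What is also needed is $m<m_*(\lambda)$. Crossing Rohe's threshold slows the estimator down, and crossing this one can make it inconsistent.

The quantity $\log m_*(\lambda)$ is known from another subject. It is the lower bound of Gou\"ezel, Math\'eus and Maucourant \citep{gmm} on the entropy of a symmetric random walk on a group with spectral radius $\lambda$. Lemma \ref{lem:heinz} below adapts their symmetrization and convexity argument to $L^p$ norms. The entropy of a branching random walk on a group has a transition where $\log m$ equals the entropy of the underlying walk \citep{bkks}; there the particles do not interact. Our lower bounds start from the counting argument behind the entropic lower bound on mixing times \citep{lp,ozawa}.

Section \ref{sec:prelim} defines the two samples and the estimators. Section \ref{sec:below} couples the samples in Theorem \ref{thm:couple} and draws the statistical consequences. Section \ref{sec:sharp} shows in Theorem \ref{thm:sharp} that the threshold and the exponent cannot be improved. Section \ref{sec:incons} establishes inconsistency in Theorem \ref{thm:incons}. Section \ref{sec:discuss} discusses what remains open. The proofs are in the appendix.

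\section{Preliminaries}\label{sec:prelim}

\subsection{The network and the referral tree}

The population is the node set of a connected graph $G$ with $N$ nodes and symmetric edge weights $w_{ij}\ge0$. Put $\deg(i)=\sum_jw_{ij}$ and $P_{ij}=w_{ij}/\deg(i)$. Then $P$ is reversible with respect to $\pi_i\propto\deg(i)$. Let $\lambda_2$ be its second largest eigenvalue in absolute value. Throughout, $\lambda\in(0,1)$ is fixed and $|\lambda_2|\le\lambda$. Define
\[
D=\frac1{\max_{i,j}P_{ij}},\qquad \kappa=\frac{\max_i\deg(i)}{\min_i\deg(i)}.
\]
In an unweighted graph, $D$ is the smallest degree.

The referral tree $\T$ is a Galton-Watson tree. Its offspring distribution is fixed, has mean $m>1$, and is bounded by the number of coupons $c$. Write $\sigma'$ for the parent of $\sigma$, $\T(t)$ for wave $t$, and $\T_h$ for waves $0,\dots,h$. The nominal sample size is $n=m^h$. The ratio $|\T_h|/n$ converges almost surely and in $L^2$, and its limit is almost surely positive on the event that $\T$ survives \citep{an}.

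\subsection{Sampling with and without replacement}

Both samples start from the same seed $X_0=\tilde X_0$, chosen independently of $\T$. The \textbf{Markov sample} $\{X_\sigma\}$ draws each $X_\sigma$ from $P(X_{\sigma'},\cdot)$, with fresh randomness.

The \textbf{without-replacement sample} $\{\tilde X_\sigma\}$ is the model simulated in Section 4.1 of \citep{rohe}. The nodes of $\T$ are filled in breadth-first order. If $S_\sigma$ is the set of people sampled before $\sigma$, then $\tilde X_\sigma$ is drawn from $P(\tilde X_{\sigma'},\cdot)$ conditioned to lie outside $S_\sigma$. If every friend of $\tilde X_{\sigma'}$ is in $S_\sigma$, then $\sigma$ and its descendants are \textbf{absent}. All other nodes are \textbf{present}.

For a coupling of the two samples on the same tree, define the \textbf{discrepancy}
\[
\Delta_h=n^{-1}\,\E\,\#\{\sigma\in\T_h:\tilde X_\sigma\ne X_\sigma\},
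\]
where an absent node counts as a disagreement.

\subsection{Measurements and estimators}

Each person has a feature $y(i)\in[0,1]$, and the target is $\mt=N^{-1}\sum_iy(i)$. The Volz-Heckathorn estimator from the without-replacement sample is
\[
\tilde\mu=\frac{\sum_\sigma y(\tilde X_\sigma)/\deg(\tilde X_\sigma)}{\sum_\sigma 1/\deg(\tilde X_\sigma)},
\]
with sums over the present nodes of $\T_h$. Let $\hat\mu$ be the same estimator computed from $\{X_\sigma:\sigma\in\T_h\}$. On a regular graph, both are sample averages.

\section{When the Markov model describes sampling without replacement}\label{sec:below}

Define $\theta>0$ by $\cosh\theta=1/\lambda$, so that $\log m_*(\lambda)=2\theta\tanh\theta$. For $\delta\in[0,1]$, put
\[
\varphi_\delta=\frac{\cosh\big(\frac{1-\delta}{1+\delta}\,\theta\big)}{\cosh\theta},\qquad
\psi(\delta)=\delta\log m+(1+\delta)\log\varphi_\delta .
\]
Differentiation shows that $\psi$ is strictly convex, with
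\[
\psi(0)=0,\qquad \psi'(0)=\log\frac{m}{m_*(\lambda)},\qquad \psi(1)=\log(m\lambda^2).
\]
Let $\delta_*=\max\{\delta\in[0,1]:\psi(\delta)\le0\}$. Then $\psi<0$ on $(0,\delta_*)$, and
\[
\delta_*=1\iff m\le\lambda^{-2},\qquad\qquad \delta_*=0\iff m\ge m_*(\lambda).
\]

\begin{theorem}\label{thm:couple}
Let $\delta\in(0,1]$ satisfy $\psi(\delta)<0$; such a $\delta$ exists if and only if $m<m_*(\lambda)$. For every network with $|\lambda_2|\le\lambda$, every seed and every $h\ge1$, the two samples can be coupled so that
\begin{equation}\label{eq:main}
\Delta_h\le Ch^2\kappa^\delta\Big\{D^{-\delta}+(n/N)^\delta\Big\}.
\end{equation}
Whenever $m>\lambda^{-2}$, with no upper restriction on $m$, the same coupling satisfies
\begin{equation}\label{eq:second}
\Delta_h\le Ch^2\kappa\Big\{(m\lambda^2)^h/D+n/N\Big\}.
\end{equation}
The constant $C$ depends only on $c$, $m$, $\lambda$ and $\delta$.
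\end{theorem}

The two terms in \eqref{eq:main} measure local and global depletion. Nothing is assumed about triangles, communities, or the number of large eigenvalues.

To see where the threshold comes from, note that wave $k$ needs about $m^k$ distinct people. The chance that two independent walks meet at time $k$ is $\sum_iP^k(x,i)^2$, which can decay as slowly as $\lambda^{2k}$. This suggests the threshold $\lambda^{-2}$. However, that sum can be dominated by a few people who are hit very often. The \emph{fraction} of repeats is controlled by the moments of order $1+\delta$, and Lemma \ref{lem:spread} shows that these decay essentially like $\varphi_\delta^{(1+\delta)k}$ until the walk mixes. Letting $\delta\downarrow0$ gives $m_*$.

Counting repeats does not finish the proof. After one repeat, a whole subtree of the without-replacement sample goes elsewhere, and it can block referrals that the Markov sample makes freely. Appendix \ref{app:couple} treats these subtrees as an adversary and shows that they cost only a power of $h$.

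\begin{remark}
The proof does not use what a participant does after choosing a friend who is already enrolled. Theorem \ref{thm:couple} therefore also covers the protocol in which that coupon is lost.
\end{remark}

Write $a\gg b$ when $a/b\to\infty$.

\begin{corollary}\label{cor:stat}
Consider a sequence of networks with $|\lambda_2|\le\lambda$ and bounded $\kappa$, with seeds drawn from $\pi$ and $h\to\infty$. Use the coupling of Theorem \ref{thm:couple} and condition on the survival of $\T$. Then $\hat\mu-\mt\to0$ in probability, and the following hold.
\begin{enumerate}
\item[(i)] If $\psi(\delta)<0$ and $\min(D,N/n)\gg(\log n)^{2/\delta}$, then $\tilde\mu-\mt\to0$ in probability.
\item[(ii)] If $m<\lambda^{-2}$ and $\min(D,N/n)\gg\sqrt n\,(\log n)^2$, then $\tilde\mu-\hat\mu=o_P(n^{-1/2})$ and $\tilde\mu-\mt=O_P(n^{-1/2})$.
\item[(iii)] If $m>\lambda^{-2}$, $D\gg h^2(m\lambda)^h$ and $N\gg h^2(m/\lambda)^h$, then $\tilde\mu-\hat\mu=o_P(n^{\log_m\lambda})$.
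\end{enumerate}
\end{corollary}

When $\lambda=\lambda_2$, the rates in (ii) and (iii) are those of the standard error in Theorem 3.1 of \citep{rohe}. So, for large enough degrees, the effect of replacement is of smaller order than the Markov standard error on both sides of the first threshold.

\section{The threshold and the exponent are sharp}\label{sec:sharp}

In a $D$-regular graph, the Markov sample returns from a node to its grandparent's position with probability $1/D$. Hence $\Delta_h\ge1/D$ for $h\ge2$, and the exponent $\delta_*=1$ is the right one when $m\le\lambda^{-2}$. The next theorem covers all larger $m$.

\begin{theorem}\label{thm:sharp}
Let $m>\lambda^{-2}$. In each case below there are weighted networks and seeds with $|\lambda_2|\le\lambda$, $\kappa\le2$, $h\to\infty$, $\log D$ of the same order as $\log n$, and $N$ as large as desired, such that the statement holds for every coupling.
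\begin{enumerate}
\item[(i)] For any given $\delta\in(\delta_*,1)$, $\Delta_h\ge D^{-\delta}$.
\item[(ii)] If $m>m_*(\lambda)$, then $n^{-1}\E\,\#\{\sigma\in\T_h:\tilde X_\sigma=X_\sigma\}\to0$.
\end{enumerate}
\end{theorem}

Thus, when $N$ is large and $h$ is at most a power of $\log D$, the worst-case discrepancy is $D^{-\delta_*+o(1)}$. In particular, $\lambda_2$ does govern the rate of resampling once the bound on the number of large eigenvalues in Theorem 4.1 of \citep{rohe} is dropped.

The networks consist of layers whose sizes grow by the factor $e^{2\theta}$. The Markov sample crosses these layers at speed $\tanh\theta$, so most of it stays among roughly $De^{2\theta h\tanh\theta}=Dm_*^h$ people.

\section{Inconsistency beyond the threshold}\label{sec:incons}

Theorem \ref{thm:sharp} uses edge weights and a special seed, and two samples can differ without either one being biased. This section shows that the standard estimator itself fails, under the assumptions that are most favorable to it.

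Let $\lambda^-(m)$ be the solution of $m_*(\lambda)=m$. Since $m_*$ is decreasing, Corollary \ref{cor:stat} gives consistency for $\lambda<\lambda^-(m)$. For integers $d\ge3$, let $\rho_d=2\sqrt{d-1}/d$, so that $m_*(\rho_d)=(d-1)^{(d-2)/d}$. Define
\[
\lambda^+(m)=\inf_{d\ge3}\ \max\left\{\rho_d,\ 1-(1-\rho_d)\frac{\log m}{\log m_*(\rho_d)}\right\}.
\]

\begin{theorem}\label{thm:incons}
Let $\lambda>\lambda^+(m)$. There are constants $a_0,\gamma_0>0$ and a sequence of unweighted $D$-regular simple graphs with $|\lambda_2|\le\lambda$, binary features $y$, and $h\to\infty$, such that $D\ge n^{a_0}$, $N$ is as large as desired, and, with a uniformly chosen seed,
\[
\E\big[(\tilde\mu-\mt)^2\ \big|\ \T\text{ survives}\big]\ge\gamma_0 .
\]
\end{theorem}

The Markov estimator $\hat\mu$ is consistent on the same sequence, by Corollary \ref{cor:stat}. Since the graphs are regular, every estimator that weights participants by their degrees alone equals $\tilde\mu$ and fails with it. This includes the successive sampling estimator \citep{gile}, which was designed to correct for sampling without replacement.

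If $m=(d-1)^{(d-2)/d}$ for some $d\ge3$, then $\lambda^+(m)=\lambda^-(m)=\rho_d$. At these referral rates, $m_*$ is exactly the threshold for consistency. At other rates a gap can remain. The table shows its size, to four decimals, next to the threshold for design effects.

\begin{center}
\begin{tabular}{cccc}
$m$ & $m^{-1/2}$ & $\lambda^-(m)$ & $\lambda^+(m)$\\\hline
1.5 & 0.8165 & 0.9004 & 0.9011\\
2 & 0.7071 & 0.8321 & 0.8333\\
3 & 0.5774 & 0.7396 & 0.7424
\end{tabular}
\end{center}

The graphs are built from large communities placed on an expander. The sample grows faster than the Markov walk reaches new communities, so a positive share of referrals must be blocked. A small group with $y=1$ is attached by long edges, which are almost never blocked. Blocked referrals are diverted to that group, and it is oversampled. The main difficulty is that the saturated process has no tractable description, and parts of it could die out. Appendix \ref{app:incons} avoids describing it. Long edges of many different lengths keep almost every lineage alive, and the rest of the argument uses only inequalities between expectations.

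\begin{remark}
The coupling in Appendix \ref{app:couple} has no disagreement at all with probability at least $1-\E|\T_h|^2/D$. So the early waves, with $n=o(\sqrt D)$, give a consistent estimator on the same graphs. It is the later waves that destroy consistency.
\end{remark}

\section{Discussion}\label{sec:discuss}

For a given bound $\lambda$ on the bottlenecks, there are three ranges of referral rates. When $m<\lambda^{-2}$, the Markov sample has a bounded design effect, and repeats are as rare as backtracking, up to logarithms. When $\lambda^{-2}<m<m_*(\lambda)$, convergence can be slow and repeats can be much more common, but the two schemes still agree on most participants. When $m>m_*(\lambda)$, they need not agree at all. The number of coupons, which the researcher controls, therefore affects bias as well as variance. The diagnostics for local depletion in \citep{gjs} remain relevant even when the population is very large.

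The negative results are worst-case statements, and a particular network may tolerate a higher referral rate. Three questions remain open. The first is whether Theorem \ref{thm:incons} holds for all $\lambda>\lambda^-(m)$. Equality in the entropy bound is known to be rigid on groups \citep{gmm}, so the small gap may be real. The second is what happens for bounded degrees, where the factor $h^2$ makes \eqref{eq:main} uninformative as $h\to\infty$. The third is whether some estimator can make good use of the later waves beyond the threshold.

\appendix

\section{Proof of Theorem \ref{thm:couple}}\label{app:couple}

Put $p=1+\delta$. Write $\E_\pi$, $\langle\cdot,\cdot\rangle_\pi$ and $\|\cdot\|_p$ for the mean, inner product and $L^p$ norm under $\pi$. Constants $C$ may change from line to line and do not depend on $G$ or $h$.

\subsection{The spread of the Markov chain}

\begin{lemma}\label{lem:heinz}
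For $f\ge0$,\quad $\langle f^\delta,Pf\rangle_\pi\le\varphi_\delta\|f\|_p^p+\lambda^{-1}(\E_\pi f)^p$.
\end{lemma}

\begin{proof}
Let $\nu=(1-\delta)/(1+\delta)\in[0,1)$. For $r\ge0$, $\cosh(\nu r)$ is a concave function of $\cosh r$. Indeed, its slope is $\nu\sinh(\nu r)/\sinh r$, which is nonincreasing because $r\coth r$ is increasing. The tangent at $r=\theta$ gives
\[
\cosh(\nu r)\le A\cosh r+B\quad\text{for all real }r,
\]
with $0\le A\le1$ and equality at $\theta$. Taking $r=0$ shows that $B\ge0$. Taking $r=\theta$ shows that $B\le1/\lambda$ and $A+B\lambda=\varphi_\delta$. For $s,t>0$, set $e^{2r}=(s/t)^p$ and multiply by $(st)^{p/2}$:
\[
\tfrac12(s^\delta t+st^\delta)\le\tfrac A2(s^p+t^p)+B(st)^{p/2}.
\]
This extends to $s,t\ge0$. Average it over $(s,t)=(f(i),f(j))$ with the symmetric weights $\pi_iP_{ij}$ to get
\[
\langle f^\delta,Pf\rangle_\pi\le A\|f\|_p^p+B\langle f^{p/2},Pf^{p/2}\rangle_\pi .
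\]
The last inner product is at most $\lambda\|f\|_p^p+(\E_\pi f^{p/2})^2$. Finally, $(\E_\pi f^{p/2})^2\le(\E_\pi f)^p$ because $p\le2$.
\end{proof}

Define $a_k=\max_x\big(\sum_iP^k(x,i)^p\big)^{1/p}$.

\begin{lemma}\label{lem:spread}
For each $z\in(\varphi_\delta,1)$ there is a $C$ such that $a_k^p\le C\kappa^\delta(z^{pk}D^{-\delta}+N^{-\delta})$ for all $k\ge1$. If $\delta=1$, then also $a_k^2\le\kappa(\lambda^{2k-2}/D+1/N)$.
\end{lemma}

\begin{proof}
Fix $x$ and let $f_k(i)=P^k(x,i)/\pi_i$. Then $\E_\pi f_k=1$, and $f_{k+1}=Pf_k$ by reversibility. The function $F=\sum_{j=1}^kz^{-j}f_j$ satisfies $zF\le f_1+PF$ and $\E_\pi F\le z^{-k}/(1-z)$. Take the inner product with $F^\delta$, and apply H\"older's inequality and Lemma \ref{lem:heinz}:
\[
(z-\varphi_\delta)\|F\|_p^p\le\|F\|_p^\delta\,\|f_1\|_p+Cz^{-pk}.
\]
One of the two terms on the right is at least half of the left side, so $\|F\|_p^p\le C(\|f_1\|_p^p+z^{-pk})$. Since $f_k\le z^kF$,
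\[
\|f_k\|_p^p\le C\big(z^{pk}\|f_1\|_p^p+1\big).
\]
For $p=2$, the spectral theorem gives directly $\|f_k\|_2^2\le\lambda^{2k-2}\|f_1\|_2^2+1$. To finish, use $\sum_iP^k(x,i)^p\le\pi_{\max}^\delta\|f_k\|_p^p$, $\|f_1\|_p^p\le(D\pi_{\min})^{-\delta}$, and $\pi_{\max}=\kappa\pi_{\min}\le\kappa/N$.
\end{proof}

\subsection{Repeats in the Markov sample}\label{app:spine}

We use the size-biased tree of \citep{lpp}. For a function $F$ of the tree, the samples and a marked node in wave $t$, define
\[
\E^*F=m^{-t}\,\E\sum_{\sigma\in\T(t)}F(\sigma).
\]
This defines a probability law $\pr^*$. The path $\sigma_0,\dots,\sigma_t$ from the root to the marked node is the \textbf{spine}. Given the tree and the spine, the samples have their usual law. The children of spine nodes that are not on the spine start independent Galton-Watson trees. The laws $\pr^*$ for different $t$ agree on the waves that they share.

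The positions $x_j=X_{\sigma_j}$ form a Markov chain with kernel $P$. Consider the nodes that branch off the spine at $\sigma_{t-r}$ and lie $k$ waves below it. Given $x_0,\dots,x_t$, the expected number of them at person $i$ is at most
\begin{equation}\label{eq:spine}
(c-1)m^{k-1}P^k(x_{t-r},i).
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\E^*\big[P^k(x_{t-r},x_t)^\delta\big]\le\max_x\sum_iP^r(x,i)P^k(x,i)^\delta\le a_ra_k^\delta .
\end{equation}
Define
\[
\eta=\sum_{k=1}^hm^{k\delta}a_k^p,\qquad \Lambda_t(i)=\sum_{\sigma\in\T(t)}P(X_{\sigma'},i).
\]

\begin{lemma}\label{lem:repeats}
For $1\le t\le h$,
\begin{enumerate}
\item[(a)] $\E\,\#\{\sigma\in\T(t):X_\sigma=X_\tau\text{ for some other }\tau\in\T_t\}\le m^t(t/D+C\eta)$;
\item[(b)] $\E\sum_i\Lambda_t(i)^p\le c\,m^t\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\pr^*$, the position $x_t$ equals an earlier spine position with probability at most $t/D$. Given the spine positions, \eqref{eq:spine} bounds the chance that it equals the position of a node off the spine by
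\[
\min\Big\{1,\ c\sum_{1\le k\le r\le t}m^kP^k(x_{t-r},x_t)\Big\}\le c\sum_{1\le k\le r\le t}m^{k\delta}P^k(x_{t-r},x_t)^\delta .
\]
Put $A_k=m^{k\delta/p}a_k$, so that $\eta=\sum_{k\le h}A_k^p$. By \eqref{eq:holder}, the mean of the last sum is at most
\[
\sum_{k\le r\le t}A_rA_k^\delta\,m^{-(r-k)\delta/p}\le\sum_{k\le r\le t}(A_r^p+A_k^p)\,m^{-(r-k)\delta/p}\le C\eta .
\]

(b) The function $\Lambda_t$ is determined by the tree and the positions before wave $t$. Therefore
\[
\E\sum_i\Lambda_t(i)^p=\E\sum_{\sigma\in\T(t)}\Lambda_t(X_\sigma)^\delta=m^t\,\E^*\Lambda_t(x_t)^\delta .
\]
Given the spine positions, $\Lambda_t(i)$ has mean at most $c\sum_{r=1}^tm^rP^r(x_{t-r},i)$. Jensen's inequality, the subadditivity of $s\mapsto s^\delta$, and \eqref{eq:holder} give $\E^*\Lambda_t(x_t)^\delta\le c\sum_{r\le t}m^{r\delta}a_r^p\le c\eta$.
\end{proof}

\subsection{The coupling}

Call the root \emph{good}, and proceed in breadth-first order. If $\sigma'$ is good and $X_\sigma\notin S_\sigma$, set $\tilde X_\sigma=X_\sigma$ and call $\sigma$ good. Otherwise call $\sigma$ \emph{bad}, and fill it by the without-replacement rule with fresh randomness, or mark it absent. This is rejection sampling, so $\tilde X$ has the correct law. Only bad nodes can disagree.

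Let $\beta_t$ be $m^{-t}$ times the expected number of bad nodes in wave $t$. Let $R_t$ be the number of bad nodes in wave $t$ that have a good parent. Whether a node is bad is independent of its number of children, so
\[
\beta_t=\beta_{t-1}+m^{-t}\E R_t,\qquad\beta_0=0 .
\]
In particular, $\beta_t$ is nondecreasing. Let $U_t$ be the set of people who occupy bad nodes of $\T_t$ in the sample $\tilde X$. Then $\E|U_t|\le Cm^t\beta_h$ for $t\le h$.

If $\sigma$ is counted by $R_t$, then the person $X_\sigma$ occupies an earlier node of $\tilde X$. If that node is good, then $\sigma$ is counted in Lemma \ref{lem:repeats}(a). Given everything before $\sigma$, the chance that $X_\sigma$ occupies an earlier bad node is $P(X_{\sigma'},U)$ for a set $U\subset U_t$. The expected number of such $\sigma$ in wave $t$ is therefore at most
\[
\E\sum_{i\in U_t}\Lambda_t(i)\le\big(\E|U_t|\big)^{\delta/p}\Big(\E\sum_i\Lambda_t(i)^p\Big)^{1/p}\le Cm^t\beta_h^{\delta/p}\eta^{1/p},
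\]
by H\"older's inequality and Lemma \ref{lem:repeats}(b). Summing over $t\le h$,
\[
\beta_h\le h\,(h/D+C\eta)+Ch\,\beta_h^{\delta/p}\eta^{1/p}.
\]
If the first term is the larger one, then $\beta_h\le2h(h/D+C\eta)$. Otherwise $\beta_h\le Ch^p\eta$. In both cases,
\[
\Delta_h\le C\beta_h\le Ch^2(\eta+1/D).
\]

If $\psi(\delta)<0$, choose $z\in(\varphi_\delta,1)$ with $m^\delta z^p<1$. Lemma \ref{lem:spread} gives $\eta\le C\kappa^\delta\{D^{-\delta}+(n/N)^\delta\}$, which proves \eqref{eq:main}. If $m\lambda^2>1$, take $\delta=1$. The second part of that lemma gives $\eta\le C\kappa\{(m\lambda^2)^h/D+n/N\}$, which proves \eqref{eq:second}.\qed

\section{Proof of Corollary \ref{cor:stat}}

Let $f(i)=(y(i)-\mt)/(N\pi_i)$. Then $\E_\pi f=0$, $|f|\le\kappa$, and
\[
|\hat\mu-\mt|\le\kappa\,|\T_h|^{-1}\Big|\sum_{\sigma\in\T_h}f(X_\sigma)\Big|.
\]
By reversibility, $|\E[f(X_\sigma)f(X_\tau)\mid\T]|\le\kappa^2\lambda^{\dist(\sigma,\tau)}$, as in Theorem 2.1 of \citep{rohe}. Run the spine to the deeper node of each pair. This gives
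\[
\E\sum_{\sigma,\tau\in\T_h}\lambda^{\dist(\sigma,\tau)}
\le2\sum_{t\le h}m^t\sum_{r=0}^t\lambda^r\Big(1+c\sum_{k=1}^r(m\lambda)^k\Big)
\le Cn\sum_{r=0}^h(r+1)\max(\lambda,m\lambda^2)^r .
\]
The right side is always $o(n^2)$, and it is $O(n)$ if $m\lambda^2<1$. On survival, $|\T_h|/n$ has a positive limit. So $\hat\mu-\mt$ is always $o_P(1)$, and it is $O_P(n^{-1/2})$ if $m\lambda^2<1$.

Let $W$ be the number of disagreements. The weights $1/\deg$ vary by a factor of at most $\kappa$. Hence each estimator is within $\kappa W/(|\T_h|-W)$ of the weighted average over the nodes where the samples agree. Since $\E W=n\Delta_h$, we get $\tilde\mu-\hat\mu=O_P(\Delta_h)$ whenever $\Delta_h\to0$. Now (i) follows from \eqref{eq:main}, (ii) from \eqref{eq:main} with $\delta=1$, and (iii) from \eqref{eq:second}.\qed

\section{Proof of Theorem \ref{thm:sharp}}

Let $b=e^{2\theta}$ and $v=(b-1)/(b+1)$. Then $\lambda=2\sqrt b/(1+b)$ and $\log m_*=v\log b$. Take $L>h$ as large as desired. Let $Q$ be the chain on $\{0,\dots,L\}$ that moves up with probability $b/(1+b)$ and down with probability $1/(1+b)$, and that holds when the move is impossible. It is reversible with weights $b^k$. The successive differences of a nonconstant eigenfunction solve a tridiagonal Toeplitz system. So the eigenvalues other than one are $\lambda\cos(j\pi/(L+1))$ for $1\le j\le L$.

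Let $M=\lceil e^{ah}\rceil$, with $a>0$ chosen below. Take layers $V_k$ of size $\lceil Mb^k\rceil$, and set
\[
w_{ij}=\frac{b^kQ(k,l)}{|V_k||V_l|}\qquad(i\in V_k,\ j\in V_l).
\]
Then $P_{ij}=Q(k,l)/|V_l|$, so $P$ has the same nonzero eigenvalues as $Q$. Also $\kappa\le2$ and $M\le D\le(1+b)M$. Put the seed in $V_0$. Along any lineage, the layer of the Markov sample follows $Q$. Since $\tilde X$ has no repeats, the following holds for every set $S$ and every coupling:
\begin{equation}\label{eq:count}
\text{at most $|S|$ nodes satisfy }\tilde X_\sigma=X_\sigma\in S .
\end{equation}

\emph{Part (ii).} Choose $u>v$ and $a>0$ with $a+u\log b<\log m$. Let $S$ be the union of the layers $k\le uh$, so that $|S|\le CMb^{uh}=o(n)$. Let $Z_t$ be the $\pm1$ walk with drift $v$. The layer at time $t\le h$ has the law of $\max_{j\le t}(Z_t-Z_j)$. By Hoeffding's inequality, it exceeds $uh$ with probability at most $(h+1)e^{-(u-v)^2h/2}$. So the expected number of $\sigma\in\T_h$ with $X_\sigma\notin S$ is $o(n)$, and \eqref{eq:count} gives the claim.

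\emph{Part (i).} Here $\psi(\delta)>0$. Put $s=\delta/(1+\delta)<1/2$, and note that $\varphi_\delta=(b^{1-s}+b^s)/(1+b)$. Consider the $\pm1$ walk $Z_t$ that moves up with probability $b^{1-s}/(b^{1-s}+b^s)$, and let $u>0$ be its drift. With probability at least $u-o(1)$, it stays positive after time zero and $|Z_h-uh|\le h^{2/3}$. The probability of such a path under $Q$ is $\varphi_\delta^hb^{sZ_h}$ times its probability under this walk. Let
\[
I=-\log\varphi_\delta-su\log b,
\]
which is positive because it is the relative entropy between the two step distributions. Let $S$ be the union of the layers $k\le uh+h^{2/3}$. Then $Q$ is in one of these layers at time $h$ with probability at least $e^{-Ih-o(h)}$. By \eqref{eq:count},
\[
\Delta_h\ge e^{-Ih-o(h)}-e^{(a+u\log b-\log m)h+o(h)} .
\]
We have $\delta(\log m-u\log b)-(1+\delta)I=\psi(\delta)>0$. So we can choose $a$ with $I/\delta<a<\log m-u\log b-I$. For large $h$, this gives $\Delta_h\ge e^{-Ih-o(h)}\ge M^{-\delta}\ge D^{-\delta}$.\qed

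\section{Proof of Theorem \ref{thm:incons}}\label{app:incons}

\subsection{Base graphs}

We use Friedman's theorem \citep{fried}: for each $d\ge3$ and $\eta>0$, there are arbitrarily large simple $d$-regular graphs whose random walk has $|\lambda_2|\le\rho_d+\eta$.

\begin{lemma}\label{lem:base}
Let $\lambda>\lambda^+(m)$. There are constants $d_0$, $\rho\in(0,\lambda)$, $v>0$, $b>1$ and $C$, with $v\log b<\log m$, and arbitrarily large simple $d_0$-regular graphs $\Gamma$ with the following properties. The transition matrix $Q$ of $\Gamma$ has $|\lambda_2|\le\rho$. For every $x_0\in\Gamma$ there is a function $g:\Gamma\to[0,\infty)$ with $g(x_0)=0$ that changes by at most one along each edge and satisfies
\[
Qg\le g+v,\qquad |\{g\le s\}|\le Cb^s\quad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
By the definition of $\lambda^+$, there are $d\ge3$ and a rational $\alpha\in(0,1)$ with
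\[
\frac{1-\lambda}{1-\rho_d}<1-\alpha<\frac{\log m}{\log m_*(\rho_d)} .
\]
Put $b=d-1$, $v_d=(d-2)/d$ and $v=(1-\alpha)v_d$. Then $v\log b<\log m$, and $\rho=\alpha+(1-\alpha)(\rho_d+\eta)<\lambda$ for small $\eta>0$.

Write $\alpha=s_2/(ds_1+s_2)$ with integers $s_1>d$ and $s_2$ even. On a fixed set $U$ with $|U|>s_2$, take an $s_1$-regular graph $H_1$ with $|\lambda_2|\le\rho_d$, and any $s_2$-regular graph $H_2$. Let $H_0$ be a large $d$-regular graph with $|\lambda_2|\le\rho_d+\eta$. The vertex set of $\Gamma$ is $H_0\times U$. Join $(x,i)$ to $(x',i')$ if $x\sim x'$ in $H_0$ and $i\sim i'$ in $H_1$, or if $x=x'$ and $i\sim i'$ in $H_2$. Then $d_0=ds_1+s_2$ and
\[
Q=(1-\alpha)\,Q_{H_0}\otimes Q_{H_1}+\alpha\,\mathrm{Id}\otimes Q_{H_2},
\]
which has norm at most $\rho$ on functions of mean zero.

Define $g_0(0)=0$ and $g_0(\ell+1)-g_0(\ell)=1-(1-v_d)b^{-\ell}\in(0,1]$. Then $g_0(\ell)\ge\ell-2$ and $g_0(1)=v_d$. For $\ell\ge1$,
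\[
\tfrac1d\,g_0(\ell-1)+\tfrac bd\,g_0(\ell+1)=g_0(\ell)+v_d .
\]
Let $g(x,i)=g_0(\ell)$, where $\ell$ is the distance in $H_0$ from $x$ to the first coordinate of $x_0$. If $\ell\ge1$, then $x$ has a neighbor at distance $\ell-1$, and its other neighbors are at distance at most $\ell+1$. Hence $Qg\le g+v$. A ball of radius $s+2$ in $H_0$ has at most $Cb^s$ vertices.
\end{proof}

\subsection{The network}

Fix $u>v$ and $a>0$ with
\begin{equation}\label{eq:choice}
a\log(2d_0)+u\log b<\log m .
\end{equation}
Let $k$ be a large integer, and put $q=k^2$ and $\varepsilon=1/q$. We hold $k$ fixed and let $L\to\infty$; the terms $o(1)$ refer to this limit. Constants $C$ depend on neither $k$ nor $L$. Put
\[
J=\lfloor aL\rfloor,\qquad M=(q-1)(2d_0)^J,\qquad D=d_0q^2(2d_0)^J .
\]
Take $\Gamma$ from Lemma \ref{lem:base}, as large as desired, with $|\Gamma|\ge c^{L+1}\rho^{-2J}$. Suppose that $f$ is supported on at most $c^{L+1}$ vertices and that $j\le J$. Separating the constant part of $f$ gives, in the Euclidean norm,
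\begin{equation}\label{eq:small}
\|Q^jf\|^2\le\rho^{2j}\|f\|^2+|\Gamma|^{-1}\Big(\sum_xf(x)\Big)^2\le2\rho^{2j}\|f\|^2 .
\end{equation}
Let $\omega_j=2^{-(j-k+1)}$ for $k\le j<J$, and let $\omega_J=2^{-(J-k)}$. These weights sum to one, and $\sum_jj\omega_j\le k+1$. Define $R=\sum_{j=k}^J\omega_jQ^j$. Its entries are multiples of $(2d_0)^{-J}$, and they are at most $\sqrt2\rho^k$ by \eqref{eq:small}. So, for large $k$, $\varepsilon DR(x,x')$ is an integer between $0$ and $M$.

For each $x\in\Gamma$, create a set $A_x$ of $qM$ people and a set $B_x$ of $M$ people. Call $x$ their \emph{site}. There are two kinds of edges.
\begin{itemize}
\item \emph{Short edges} join all of $A_x$ to all of $A_{x'}$ when $x\sim x'$ in $\Gamma$.
\item \emph{Long edges} join $A_x$ to $B_{x'}$ for all $x,x'$. Split $A_x$ into $q$ blocks of size $M$, and join each block to $B_{x'}$ by a regular bipartite graph of degree $\varepsilon DR(x,x')$.
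\end{itemize}
Let $A=\bigcup_xA_x$ and $B=\bigcup_xB_x$. A person in $A$ has $d_0qM=(1-\varepsilon)D$ short edges and $\varepsilon D$ long edges. A person in $B$ has $D$ long edges. So the resulting graph $G$ is simple and $D$-regular. Let $y$ be the indicator of $B$, so that $\mt=1/(q+1)$.

The short edges contribute to $P$ a matrix whose nonzero eigenvalues are those of $(1-\varepsilon)Q$. The long edges contribute a matrix whose $A\times B$ block has row sums $\varepsilon$ and column sums one, so its norm is at most $\sqrt\varepsilon$. By Weyl's inequality, $|\lambda_2|\le\rho+\sqrt\varepsilon\le\lambda$ for large $k$.

For $k\le j\le J$, define a stochastic matrix $K_j$ on $G$ as follows. From a person at site $x$, choose a site $x'$ from $Q^j(x,\cdot)$, and then follow a uniform long edge to site $x'$. Say that this move has \emph{length} $j$, and that a uniform short edge has length one. From $B$, the kernel $P$ is the mixture $\sum_j\omega_jK_j$. From $A$, it is this mixture with probability $\varepsilon$ and a short edge otherwise.

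\subsection{Long edges are rarely blocked}

Every set $S$ of at most $c^{L+1}$ people satisfies
\begin{equation}\label{eq:K}
\sum_{i\in G}K_j(i,S)^2\le2q\rho^{2j}|S| .
\end{equation}
To see this, take $i\in A_x$ and write $K_j(i,S)=\sum_{x'}Q^j(x,x')\phi_{x'}(i)$. Here $\phi_{x'}(i)$ is the fraction of the neighbors of $i$ in $B_{x'}$ that lie in $S$, or zero if there are no such neighbors. Counting edges gives
\[
\sum_{i\in A_x}\phi_{x'}(i)^2\le\sum_{i\in A_x}\phi_{x'}(i)\le q|S\cap B_{x'}|=:f(x')^2 .
\]
By Minkowski's inequality, $\sum_{i\in A_x}K_j(i,S)^2\le(Q^jf)(x)^2$. Summing over $x$ and using \eqref{eq:small} bounds the sum over $A$ by $2q\rho^{2j}|S\cap B|$. The same argument bounds the sum over $B$ by $2\varepsilon\rho^{2j}|S\cap A|$. This proves \eqref{eq:K}.

Now run the without-replacement sample under the law $\pr^*$ of Appendix \ref{app:spine}, with spine $\sigma_0,\dots,\sigma_L$. If $\sigma_{t-1}$ is present, define the blocked shares
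\[
\beta_t=P(\tilde X_{\sigma_{t-1}},S_{\sigma_t}),\qquad e_{t,j}=K_j(\tilde X_{\sigma_{t-1}},S_{\sigma_t}).
\]
If it is absent, set them to zero. Each person is the parent of at most $c$ nodes. Every $S_\sigma$ with $\sigma\in\T(t)$ lies in the set of people sampled through wave $t$, whose size is at most $|\T_t|\le c^{L+1}$. So \eqref{eq:K} gives
\begin{equation}\label{eq:e}
\E^*e_{t,j}^2\le m^{-t}\cdot2cq\rho^{2j}\,\E|\T_t|\le Cq\rho^{2j}.
\end{equation}
If $\sigma_t$ is the first absent node of the spine, then $e_{t,J}=1$. Therefore
\begin{equation}\label{eq:alive}
\pr^*(\sigma_L\text{ is absent})\le CLq\rho^{2J}=o(1).
\end{equation}
Let $j_t$ be the least $j$ with $e_{t,j}\le1/2$, or $J$ if there is none. By \eqref{eq:e} and Markov's inequality,
\begin{equation}\label{eq:jt}
\E^*(j_t-k)\le\sum_{j=k}^{J-1}\pr^*(e_{t,j}>1/2)\le Cq\rho^{2k}.
\end{equation}

\subsection{Many referrals are blocked}

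Let $p_t=\pr^*(\sigma_t\text{ is present and }\tilde X_{\sigma_t}\in B)$, and put
\[
\bar p=\frac1L\sum_{t=1}^Lp_t,\qquad\bar\beta=\frac1L\sum_{t=1}^L\E^*\beta_t .
\]
Take $g$ from Lemma \ref{lem:base}, with $x_0$ the site of the seed. Let $G_t$ be the value of $g$ at the site of the last present node among $\sigma_0,\dots,\sigma_t$. A move changes $g$ by at most its length.

Condition on the tree, the spine and everything sampled before $\sigma_t$, and suppose that $\sigma_{t-1}$ is present. Generate $\tilde X_{\sigma_t}$ by drawing a move from the mixture that defines $P$. If it lands in $S_{\sigma_t}$, which has probability $\beta_t$, redraw from the mixture conditioned to avoid $S_{\sigma_t}$, provided that this is possible. The conditional mean of $G_t-G_{t-1}$ has three parts.
\begin{itemize}
\item Accepted short moves contribute at most $v+\beta_t$. This uses $Qg\le g+v$, and the fact that a rejected short move would have changed $g$ by at most one.
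\item Accepted long moves contribute at most $(k+1)\big(\varepsilon+1\{\tilde X_{\sigma_{t-1}}\in B\}\big)$.
\item A redrawn move has length $j>j_t$ with probability at most $\omega_j/(\omega_{j_t}/2)\le4\cdot2^{-(j-j_t)}$. So its mean length is at most $j_t+8$, and redrawn moves contribute at most $(k+8)\beta_t+(j_t-k)$.
\end{itemize}
Summing over $t$ and using \eqref{eq:jt},
\[
L^{-1}\E^*G_L\le v+(k+9)(\bar\beta+\bar p)+(k+1)\varepsilon+Cq\rho^{2k}+o(1).
\]
On the other hand, the present nodes of wave $L$ occupy distinct people. By Lemma \ref{lem:base} and \eqref{eq:choice},
\[
\pr^*(\sigma_L\text{ is present and }G_L\le uL)\le m^{-L}(q+1)M\cdot Cb^{uL}=o(1).
\]
With \eqref{eq:alive} and $G_L\ge0$, this gives $L^{-1}\E^*G_L\ge u-o(1)$. Hence
\begin{equation}\label{eq:blocked}
(k+9)(\bar\beta+\bar p)\ge u-v-(k+1)/k^2-Ck^2\rho^{2k}-o(1).
\end{equation}

\subsection{Blocked referrals bias the sample}

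Put $e_t=\sum_j\omega_je_{t,j}$. By \eqref{eq:e}, $\E^*e_t\le Ck\rho^k$. If $\tilde X_{\sigma_{t-1}}\in A$ and $\beta_t<1$, then $\tilde X_{\sigma_t}\in B$ with conditional probability
\[
\frac{\varepsilon(1-e_t)}{1-\beta_t}\ge\varepsilon(1-e_t)(1+\beta_t)\ge\varepsilon(1+\beta_t-2e_t).
\]
If $\beta_t=1$, then $e_t=1$ and the last expression is zero, so it is still a lower bound. Take expectations, and use \eqref{eq:alive} and $\beta_t\le1$:
\[
qp_t\ge1-2p_{t-1}+\E^*\beta_t-Ck\rho^k-o(1).
\]
This holds uniformly in $t\le L$. Averaging over $t$ gives
\[
(k^2+3)\bar p\ge1+\bar\beta+\bar p-Ck\rho^k-o(1).
\]
Combine this with \eqref{eq:blocked}. For a sufficiently large fixed $k$ and all large $L$,
\[
(k^2+3)\bar p\ge1+\frac{u-v}{2(k+9)},\qquad\text{and}\qquad\frac{u-v}{2(k+9)}>\frac2{k^2+1}.
\]
Since $\mt=1/(k^2+1)$, it follows that $\bar p\ge\mt+\gamma$, where $\gamma>0$ does not depend on $L$.

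It remains to choose the number of waves. Let $\Phi_h=m^{-h}\sum_{t=0}^hm^t(p_t-\mt)$. Then $|\Phi_h|\le m/(m-1)$. Exchanging the order of summation,
\[
\frac1L\sum_{h=1}^L\Phi_h=\frac m{m-1}(\bar p-\mt)+O(1/L)\ge\gamma
\]
for large $L$. So there is an $h$ with $\gamma(m-1)L/(2m)\le h\le L$ and $\Phi_h\ge\gamma/2$. For this $h$, we have $h\to\infty$ and $D\ge n^{a_0}$ for a constant $a_0>0$.

Let $\tilde n\le|\T_h|$ be the number of present nodes in $\T_h$. The expected number of them in $B$ is $\sum_{t\le h}m^tp_t$. Therefore
\[
\E\big[\tilde n(\tilde\mu-\mt)\big]\ge n\Phi_h\ge\gamma n/2 .
\]
The event that $\T$ dies out contributes $o(n)$ to the left side, because $|\T_h|/n$ is bounded in $L^2$ and tends to zero on that event. Since $\E\tilde n^2\le Cn^2$, the Cauchy-Schwarz inequality gives
\[
\E\big[(\tilde\mu-\mt)^2\,1\{\T\text{ survives}\}\big]\ge\gamma^2/C
\]
for large $L$. This proves the theorem.\qed

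\end{document}
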